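\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BNSL}{\textsc{BNSL}}
\newcommand{\BNSLneq}{\textsc{BNSL}$^{\neq0}$}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\fen}{\operatorname{fen}}
\newcommand{\lfen}{\operatorname{lfen}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1.}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{redrule}{Reduction Rule}

\title{Bayesian Network Learning on Superstructures with Few Local Cycles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganian and Korchemna proved that Bayesian Network Structure Learning is fixed-parameter tractable with respect to the local feedback edge number $k$ of the superstructure. We give a short proof of their theorem. Once the bridges are removed, the square of the superstructure has treewidth at most $4k$, so an optimal order of the variables can be found by eliminating them one at a time. The algorithm does not need the spanning tree that defines the parameter, and it runs in time $2^{\bigoh(k\log k)}\cdot n^2$.

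We also simplify their data reduction for the ordinary feedback edge number $k$. A single edge contraction replaces their gadget, and the number of remaining variables drops from $16k$ to $11k$.
\end{abstract}

\section{Introduction}

A Bayesian network describes the dependencies among random variables by a directed acyclic graph (DAG). In \textsc{Bayesian Network Structure Learning} (\BNSL), each variable has a score for each possible set of parents, and the goal is a DAG of large total score. The problem is NP-hard~\cite{Chickering}. One way to look for tractable cases is to restrict the \emph{superstructure}~\cite{PIM}, the undirected graph that joins each variable to its potential parents. Ordyniak and Szeider~\cite{OS} showed that \BNSL\ is W[1]-hard with respect to the treewidth of this graph, and fixed-parameter tractable with respect to treewidth plus maximum degree.

Ganian and Korchemna~\cite{GK} obtained tractability without a degree bound. They first reduced instances of feedback edge number $k$ to $16k$ variables~\cite[Theorem~3]{GK}. They then established fixed-parameter tractability for the less restrictive \emph{local feedback edge number}~\cite[Theorem~6]{GK}. The proof of the latter theorem has two stages. The first finds an optimal spanning tree, using a comparison with tree-cut width, a treewidth algorithm and Courcelle's theorem. The second is a $2^{\bigoh(k^3)}\cdot n^3$ dynamic program along that tree. It stores reachability relations on boundaries, treats two kinds of children separately, and relies on a gluing lemma for DAGs. Later work gave an explicit algorithm for the first stage~\cite{BCGHK} and extended the dynamic program to spanning trees of supergraphs~\cite{Slim}.

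\runin{Contribution}
Our main result is a proof of the theorem on the local feedback edge number that needs neither stage (Theorem~\ref{thm:lfen}). It has three steps.
\begin{enumerate}
\item After the bridges are deleted, the square of each component has treewidth at most $4k$.
\item The best score of a vertex under a linear order depends only on the order of its closed neighborhood, which is a clique in the square. Variable elimination therefore solves each component.
\item A component attached by a single bridge affects the rest of the instance through just two numbers.
\end{enumerate}
The spanning tree is used only to verify the bound in the first step. Working with orders makes acyclicity automatic, so there are no reachability relations to maintain. The one nontrivial result we import is an algorithm for finding tree decompositions, a tool that the original proof also needs.

As a second contribution, we reprove the data reduction theorem with the bound $11k$ (Theorem~\ref{thm:kernel}). The original argument replaces long paths by a gadget and checks six cases. We show by a pigeonhole argument that one edge of any long path can be contracted.

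Several ingredients come from earlier work. Optimizing over orders is a standard approach to \BNSL~\cite{TK}, and variable elimination is classical~\cite{Dechter}. Bonamy et al.~\cite{Bonamy} used tables indexed by orders of bags for directed feedback sets. The tractability in step~2 is known from~\cite{OS} and is close to a result of Korhonen and Parviainen~\cite{KP}; we give a direct proof. The decomposition in step~1 enlarges the one by which Brand et al.~\cite{BCGHK} bound the treewidth of the graph itself. Step~3 extends the leaf rule of~\cite{GK}. What we add is the bound on the square, the resulting route around the spanning tree, and the contraction rule.

\section{Preliminaries}

Graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$. The \emph{square} $G^2$ is obtained from $G$ by making every $N[v]$ a clique. A \emph{bridge} is an edge that lies on no cycle. The \emph{pieces} of $G$ are the connected components that remain when all bridges are deleted. If $G$ is connected, then contracting each piece to a vertex gives a tree.

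\runin{Problem Definitions}
An instance of \BNSLneq\ consists of a set $V$, an integer $\ell$, and functions $f_v\colon 2^{V\setminus\{v\}}\to\mathbb{N}_0$ for $v\in V$, given by listing their non-zero values. The \emph{score} of a DAG $D$ on $V$ is $\sum_v f_v(P_D(v))$, where $P_D(v)$ is the set of in-neighbors of $v$. We ask for a \emph{solution}, that is, a DAG of score at least $\ell$. The \emph{superstructure} has an edge $uv$ whenever $u\in P$ for some $P$ with $f_v(P)\ne0$. We let $n$ be $|V|$ plus the total size of the listed sets, and we count arithmetic operations on scores at unit cost.

It is convenient to restate the problem in terms of orientations. A \emph{list instance} is a graph $G$ with a list $L_v$ for each vertex $v$. The entries of $L_v$ are pairs $(P,s)$ with $P\subseteq N(v)$ and $s\in\mathbb{N}_0$, and at least one entry has $P=\emptyset$. Set
\[
g_v(S)=\max\{\,s \mid (P,s)\in L_v,\ P\subseteq S\,\}.
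\]
The \emph{value} of an orientation $O$ of $G$ is $\sum_v g_v(P_O(v))$, and $\opt$ is the largest value of an acyclic orientation. A reduction rule is \emph{safe} if it preserves $\opt$.

A list instance \emph{represents} the score functions in which $f_v(P)$ is the largest number listed with $P$ in $L_v$, or $0$ if there is none. Any input is represented by a list instance on its superstructure: take the given lists and add the entries $(\emptyset,0)$.

\begin{observation}\label{obs:orient}
The maximum score of a DAG under the represented functions equals $\opt$.
\end{observation}

\begin{proof}
Given a DAG $D$, let $O$ orient $G$ along a topological order of $D$. If $f_v(P_D(v))>0$, then $P_D(v)$ is listed with this score and is contained in $P_O(v)$. So the value of $O$ is at least the score of $D$. Conversely, given an acyclic orientation $O$, keep at each $v$ only the arcs coming from a listed set that attains $g_v(P_O(v))$. The score of the resulting DAG is at least the value of $O$.
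\end{proof}

\runin{Treewidth}
A \emph{tree decomposition} of a graph is a tree whose nodes carry vertex sets, called \emph{bags}. Every edge must lie in a bag, and the bags containing any given vertex must form a non-empty subtree. Its \emph{width} is the largest bag size minus one, and the treewidth $\tw$ is the least possible width. Every clique lies in some bag.

\begin{fact}[Korhonen~\cite{Korhonen}]\label{fact:tw}
Given an $m$-vertex graph $H$ and an integer $w$, one can in time $2^{\bigoh(w)}\cdot m$ either find a tree decomposition of $H$ of width at most $2w+1$ or determine that $\tw(H)>w$.
\end{fact}

\noindent For fixed-parameter tractability alone, any fixed-parameter approximation of treewidth would do.

\runin{Feedback Edge Parameters}
The \emph{feedback edge number} $\fen(G)$ is the least number of edges whose deletion leaves a forest. For connected $G$ it equals $|E(G)|-|V(G)|+1$. Given a spanning tree $T$ of $G$, each edge $uw\notin E(T)$ forms a \emph{fundamental cycle} with the $u$--$w$ path in $T$. Let $E^T_{\mathrm{loc}}(v)$ be the set of non-tree edges whose fundamental cycle contains $v$. The \emph{local feedback edge number} is
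\[
\lfen(G)=\min_T\max_v|E^T_{\mathrm{loc}}(v)|.
\]
For a disconnected graph we take the maximum over its components.

\section{Solving \BNSLneq\ with Feedback Edge Parameters}

We first prove the main theorem and then turn to data reduction.

\subsection{Tractability via the Local Feedback Edge Number}

\begin{theorem}\label{thm:lfen}
\BNSLneq\ is fixed-parameter tractable with respect to the local feedback edge number $k$ of the superstructure. A DAG of maximum score can be computed from the instance alone in time $2^{\bigoh(k\log k)}\cdot n^2$.
\end{theorem}

The parameter enters the proof only through the following lemma.

\begin{lemma}\label{lem:square}
If $G$ is connected and $\lfen(G)\le k$, then $\tw(C^2)\le 4k$ for every piece $C$ of $G$.
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree witnessing $\lfen(G)\le k$. A path that leaves $C$ uses a bridge and cannot return. Hence $T$ induces a spanning tree $T_C$ of $C$, and every cycle that meets $C$ lies in $C$. To each node $v$ of $T_C$ assign the bag
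\[
\chi(v)=N_C[v]\cup\{\text{endpoints of the edges in }E^T_{\mathrm{loc}}(v)\}.
\]
Every edge of $C^2$ lies in some $N_C[v]$, and thus in a bag. The nodes whose bags contain a vertex $u$ are $u$ itself and the nodes on the paths in $T_C$ from $u$ to its neighbors in $C$. They form a subtree, so we have a tree decomposition of $C^2$.

Every edge of $C$ lies on a fundamental cycle: a non-tree edge lies on its own, and a tree edge $e$ that is not a bridge lies on that of any other edge joining the two components of $T-e$. At most $k$ fundamental cycles pass through $v$. Each accounts for two neighbors of $v$ and two endpoints of a non-tree edge. Therefore $|\chi(v)|\le 1+4k$.
\end{proof}

Next we solve instances whose square has small treewidth.

\begin{lemma}\label{lem:elim}
For a list instance of size $n$ on a graph $C$ with $\tw(C^2)\le w$, an optimal acyclic orientation can be found in time $2^{\bigoh(w\log w)}\cdot n^2$.
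\end{lemma}

\begin{proof}
The acyclic orientations are exactly those induced by linear orders $\prec$ of the vertices, so
\[
\opt=\max_{\prec}\ \sum_v g_v(\{u\in N(v)\mid u\prec v\}).
\]
A \emph{term} with \emph{scope} $S$ is a table that assigns a number to each linear order of $S$. It is evaluated on an order of a larger set by restricting that order to $S$. The summand for $v$ above is a term with scope $N[v]$. Applying Fact~\ref{fact:tw} with the bounds $0,1,2,\dots$ until it succeeds, we obtain a tree decomposition of $C^2$ with bags of size at most $2w+2$. Each $N[v]$ is a clique of $C^2$, so every scope lies in a bag.

We now remove the vertices one at a time, keeping this property and the maximum of the sum of all terms. Repeatedly discard leaf bags that are contained in their neighboring bag. Afterwards some vertex $x$ occurs in only one bag $B$. The terms $\varphi_1,\dots,\varphi_r$ whose scopes contain $x$ then have their scopes inside $B$. Replace them by the single term $\psi$ with scope $B\setminus\{x\}$ given by
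\[
\psi(\sigma)=\max_{\tau}\ \bigl(\varphi_1(\tau)+\dots+\varphi_r(\tau)\bigr),
\]
where $\tau$ ranges over the orders of $B$ obtained by inserting $x$ into $\sigma$. Then delete $x$.

To see that the maximum is unchanged, fix an order of the remaining vertices, and let $\sigma$ be its restriction to $B\setminus\{x\}$. Inserting $x$ in all possible positions induces on $B$ exactly the orders $\tau$ above, and it has no effect on the other terms. So the best insertion attains precisely the value of the new sum.

When no vertex is left, the terms are constants that add up to $\opt$. Reinserting the vertices in reverse, each in a best position, gives an optimal order. At most $2|V(C)|$ terms arise. Each has at most $(2w+2)!$ entries, and each entry is computed in time $w^{\bigoh(1)}\cdot n$.
\end{proof}

It remains to deal with the bridges.

\begin{redrule}\label{rule:bridge}
Let $C$ be a piece incident to exactly one bridge $xy$, where $x\in V(C)$. Let $\alpha$ be the optimum of the instance on $C$ in which the entries of $L_x$ containing $y$ are discarded. Let $\beta\ge\alpha$ be the optimum of the instance on $C$ in which $y$ is instead erased from those entries. Delete $C$, and replace each $(P,s)\in L_y$ by $(P\setminus\{x\},s+\alpha)$ if $x\in P$, and by $(P,s+\beta)$ otherwise.
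\end{redrule}

\begin{lemma}\label{lem:bridge}
Reduction Rule~\ref{rule:bridge} is safe.
\end{lemma}

\begin{proof}
An orientation of $G$ is acyclic if and only if it is acyclic on $C$ and on $G-C$, whichever way the bridge points. Fix an acyclic orientation of $G-C$, and let $S$ be the set of in-neighbors of $y$ in it. The best total for the vertices of $C$ is $\alpha$ if the bridge points to $y$, and $\beta$ if it points to $x$. So the best total for $V(C)\cup\{y\}$ is
\[
\max\{\,g_y(S\cup\{x\})+\alpha,\ g_y(S)+\beta\,\}.
\]
Since $\alpha\le\beta$, this is the value of $S$ under the new list of $y$. The other vertices are unaffected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lfen}]
By Observation~\ref{obs:orient}, it suffices to find an optimal acyclic orientation, and we can treat each connected component separately. As long as there is a bridge, apply Reduction Rule~\ref{rule:bridge} to a leaf of the tree of pieces. This leaves the other pieces intact and does not enlarge any list. In the end a single piece remains.

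Each optimum we need, including the last, is that of an instance on a piece of the original superstructure. It can therefore be computed by Lemmas~\ref{lem:square} and~\ref{lem:elim}. Every piece is solved at most twice, and the sizes of these instances sum to $\bigoh(n)$, which gives the running time. To obtain the orientation, restore the pieces in reverse order. For each one, give its bridge the better direction and use the orientation found for $\alpha$ or $\beta$ accordingly.
\end{proof}

\subsection{Data Reduction via the Feedback Edge Number}

Following~\cite{GK}, we call two instances \emph{equivalent} if they have the same answer and solutions can be translated between them in polynomial time.

\begin{theorem}\label{thm:kernel}
An instance of \BNSLneq\ whose superstructure has feedback edge number $k$ can be reduced in time $\bigoh(n^2)$ to an equivalent instance with at most $11k$ variables.
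\end{theorem}

A vertex of degree one is a piece, so Reduction Rule~\ref{rule:bridge} removes it. To shorten paths, consider a walk $a,b_1,b_2,b_3,b_4,c$ in which the $b_i$ are distinct vertices of degree two and $a,c\notin\{b_1,\dots,b_4\}$. We allow $a=c$. An orientation of its edges $e_1,\dots,e_5$ is a word in $\{+,-\}^5$, where $+$ means forward along the walk. The \emph{weight} of a word is the resulting total value of $b_1,\dots,b_4$. A word is \emph{mixed} if it contains both letters. A cycle through any $b_i$ uses all five edges, so it is not directed if the word is mixed.

For each $\varepsilon\in\{+,-\}$, choose a heaviest word $z^\varepsilon$ among the mixed words that begin and end with $\varepsilon$. \emph{Mark} one edge on which $z^\varepsilon$ has the opposite letter. Only two marks are placed, so one of $e_2,e_3,e_4$ is unmarked.

\begin{redrule}\label{rule:path}
Let $uv$ be an unmarked edge among $e_2,e_3,e_4$, and let $p$ and $q$ be the other neighbors of $u$ and $v$, respectively. Contract $uv$ to a vertex $d$, and rename $u$ and $v$ to $d$ in $L_p$ and $L_q$. Let $L_d$ consist of the four pairs $(S,h(S))$ with $S\subseteq\{p,q\}$, where
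\[
h(S)=\max\bigl\{\,g_u(S\setminus\{q\})+g_v((S\setminus\{p\})\cup\{u\}),\ \ g_u((S\setminus\{q\})\cup\{v\})+g_v(S\setminus\{p\})\,\bigr\}.
\]
\end{redrule}

Here $p\ne q$, so the graph stays simple. The function $h$ is monotone, so $g_d=h$. Thus $d$ earns what $u$ and $v$ earn together when $uv$ is given its better direction.

\begin{lemma}\label{lem:path}
Reduction Rule~\ref{rule:path} is safe.
\end{lemma}

\begin{proof}
Given an acyclic orientation of the new graph, undo the contraction and give $uv$ its better direction. The value is unchanged. The result is acyclic, since a directed cycle would contract to a directed cycle.

Conversely, take an acyclic orientation of the old graph. If its word is mixed and has the same letter $\varepsilon$ at both ends, replace the word by $z^\varepsilon$. This creates no directed cycle, does not affect the values of $a$ and $c$, and does not lower the weight. Now contract $uv$, which again does not lower the value. If the word is not mixed, any directed cycle in the result would lift to one before the contraction. If it is mixed, it stays mixed, because either its end letters differ or it is some $z^\varepsilon$ and the marked edges survive. In both cases the result is acyclic.
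\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Exhaustively apply Reduction Rule~\ref{rule:bridge} to vertices of degree one and Reduction Rule~\ref{rule:path} to walks as above. Delete each isolated vertex $v$ that appears, replacing $\ell$ by $\max\{0,\ell-g_v(\emptyset)\}$. Then output the score functions that the final lists represent.

Every step removes a vertex, preserves the feedback edge number, and adds at most a constant to the total size of the lists. Each step thus takes time $\bigoh(n)$, and the whole procedure takes time $\bigoh(n^2)$. The proofs of Observation~\ref{obs:orient} and Lemmas~\ref{lem:bridge} and~\ref{lem:path} translate solutions in both directions in polynomial time, so the output is equivalent to the input.

Consider a component of the final graph, with feedback edge number $r$. Its minimum degree is at least two, so $r\ge1$. If it is a cycle, it has at most four vertices. Otherwise, let $t\ge1$ be its number of vertices of degree at least three. From $\sum_v(\deg v-2)=2r-2$ we get $t\le 2r-2$. Suppressing the vertices of degree two leaves a multigraph with $t+r-1\le 3r-3$ edges. Each of these edges carries at most three suppressed vertices, since Reduction Rule~\ref{rule:path} does not apply. The component therefore has at most $(2r-2)+3(3r-3)\le 11r$ vertices. Summing over the components gives the bound $11k$.
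\end{proof}

\section{Concluding Remarks}

The algorithm of Theorem~\ref{thm:lfen} needs only that the square of every piece has small treewidth, and this property passes to subgraphs. The same running time therefore holds when the superstructure is a subgraph of some graph of local feedback edge number $k$, even if that graph is unknown. This also recovers tractability with respect to slim tree-cut width, which by~\cite{Slim} is bounded exactly when the least such $k$ is.

The elimination step applies to additive scores without an in-degree bound as well. There the objective has one term for each edge, so a tree decomposition of the superstructure itself suffices. This is a weighted form of the feedback arc set algorithm in~\cite{Bonamy}. We have not revisited the results of~\cite{GK} on lower bounds, in-degree constraints or polytrees. It would be interesting to know whether the factor $2^{\bigoh(k\log k)}$ in Theorem~\ref{thm:lfen} can be reduced to $2^{\bigoh(k)}$.

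\end{document}
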